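\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The only Fourier-invariant function lattice]{$L^2$ is the only Fourier-invariant function lattice: sharp rigidity without rearrangement invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masty{\l}o and Sinnamon proved that $L^2$ is the only weighted rearrangement invariant space on $\R^n$ on which the Fourier transform is bounded. We prove this for all quasi-Banach lattices of measurable functions. For a Banach function lattice on which the transform has norm $C$, we show that $m\|f\|_2\le\|f\|\le C^2m\|f\|_2$ for some $m>0$, and that $C^2$ is optimal. These results follow from a factorization on every non-discrete second countable locally compact abelian group: if $\|g\|_2<\|f\|_2$, then $g=c\,\F^{-1}(b\,\F(af))$ with $|a|,|b|,|c|\le1$. We also determine for which pairs of translation invariant spaces a one-weight Fourier inequality forces the weight to be bounded above and below, with the optimal bound for the Hausdorff--Young inequality.
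\end{abstract}
\maketitle

\section{Introduction}

On $\R^n$ let $\F f(\xi)=\widehat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$. For a weight $w$ put $\osc w=\operatorname{ess\,sup}w/\operatorname{ess\,inf}w$.

\subsection*{Previous results}
Brandolini and Colzani \cite[Theorem 1(ii), Lemma 8]{BC} proved that $L^2$ is the only rearrangement invariant (r.i.) Banach function space on which $\F$, or the Schr\"odinger propagator $e^{it\Delta}$, is bounded.

The strongest theorem of this kind that we know of is due to Masty{\l}o and Sinnamon \cite[Theorem 2.5]{MS}. If $X$ is r.i., $w\not\equiv0$, and $\|w\widehat f\|_X\le C\|wf\|_X$ for integrable $f$, then $w$ is bounded above and below and $X=L^2$. Their proof gives $\osc w\le 8^nC^2$ and then invokes \cite{BC}. They also show \cite[Theorem 2.6]{MS} that $\|w\widehat f\|_q\le C\|wf\|_p$ forces $1\le p=q'\le2$ and $\osc w\le 4^{n(1+1/p')}C^2$.

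Later work on Fourier inequalities treats r.i.\ spaces \cite{KRS}, spaces whose norms are monotone under symmetric rearrangement \cite{ST}, and variable Lebesgue spaces \cite{CCMR}. Each of these works uses the particular structure of its class of spaces.

\subsection*{New results}
A \emph{function lattice} is a quasi-Banach space $X$ of complex measurable functions, modulo null sets, such that $g\in X$ and $|f|\le|g|$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$. We put $\|f\|_X=\infty$ for $f\notin X$. We assume no invariance, local integrability, convexity or Fatou property.

Call $X$ \emph{regular} if $\|\cdot\|_X^r$ is subadditive for some $r\in(0,1]$, or if $X$ has the Fatou property ($f_k\to f$ a.e.\ implies $\|f\|_X\le\liminf\|f_k\|_X$). In particular every normed function lattice is regular. We write $L^\infty_c$ for the bounded functions of compact support.

\begin{mainthm}\label{A}
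Let $X\ne\{0\}$ be a function lattice on $\R^n$ such that $\|\widehat f\|_X\le C\|f\|_X$ for all $f\in X\cap L^\infty_c$. Then $X=L^2$, with equivalent quasi-norms. If $X$ is regular, there is $m>0$ with
\begin{equation}\label{sharp}
m\|f\|_2\le\|f\|_X\le C^2m\|f\|_2\qquad(f\in L^2).
\end{equation}
For every $n$ and every $C>1$, the factor $C^2$ is the best possible.
\end{mainthm}

Thus a lattice norm for which $\F$ is a contraction is exactly a multiple of the $L^2$ norm. Section \ref{lattices} shows that $X=L^2$ and \eqref{sharp} also hold when $\F$ is replaced by $e^{it\Delta}$ for a single $t\neq0$, or by the Fourier transform of any infinite second countable self-dual group, such as $\mathbb Q_p^n$.

From now on $G$ is a second countable locally compact abelian group with dual $\Gamma$. Haar measures are normalized so that $\F\colon L^2(G)\to L^2(\Gamma)$ is unitary, and $\check v=\F^{-1}v$. Theorem \ref{A} comes from a statement about three unrelated spaces.

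\begin{mainthm}\label{B}
Let $G$ be non-discrete. Let $X\ne\{0\}$ and $Z$ be function lattices on $G$, and let $Y$ be one on $\Gamma$. Suppose that
\[
\|\widehat f\|_Y\le A\|f\|_X\quad(f\in X\cap L^\infty_c),\qquad
\|\check v\|_Z\le B\|v\|_Y\quad(v\in Y\cap L^\infty_c).
\]
Then $X\subset L^2(G)\subset Z$ continuously. If $Z$ is regular, the product of the norms of these two inclusions is at most $AB$.
\end{mainthm}

This in turn follows from a factorization which involves no function lattices.

\begin{mainthm}\label{C}
Let $G$ be non-discrete, and let $f,g\in L^2(G)$ satisfy $\|g\|_2<\|f\|_2$. Then there are measurable functions $a,c$ on $G$ and $b$ on $\Gamma$, all of modulus at most $1$, such that
\[
g=c\,\F^{-1}\bigl(b\,\F(af)\bigr).
\]
\end{mainthm}

For example, suppose a subset of $L^2(\R^n)$ is stable under $\F$ and under multiplication by functions of modulus at most $1$. Since $\F$ and $\F^{-1}$ differ by a reflection, Theorem \ref{C} shows that together with $f$ it contains every $g$ with $\|g\|_2<\|f\|_2$.

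The last theorem extends and sharpens both weight theorems of \cite{MS}. Let $X,Y$ be normed function lattices on $\R^n$ which contain $L^\infty_c$, have the Fatou property, and have translation invariant norms. This includes all r.i.\ spaces, as well as mixed-norm and Morrey spaces. For a measurable $w$ with $0<w<\infty$ a.e., consider the inequality
\begin{equation}\label{W}
\|w\widehat f\|_Y\le C\|wf\|_X\qquad(f\in L^1).
\end{equation}
(For r.i.\ spaces, positivity of a weight $w\not\equiv0$ is automatic \cite[Theorem 2.2]{MS}.) Put $Q_\rho=(-\rho/2,\rho/2)^n$ for $0<\rho\le\infty$, and
\[
\kappa(\rho,\sigma)=\sup\bigl\{\|\one_{Q_\rho}\F(\one_{Q_\sigma}f)\|_Y: f\in L^1,\ \|f\|_X\le1\bigr\}.
\]
Let $\|\F\|=\kappa(\infty,\infty)$, $\kappa_0=\inf_\rho\kappa(\rho,\infty)$ and $\kappa_1=\inf_\sigma\kappa(\infty,\sigma)$.

\begin{mainthm}\label{D}
Suppose that \eqref{W} holds for some $w$ and $C$.
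\begin{enumerate}
\item[(a)] $\|\F\|\le C$. If $\kappa_0\kappa_1>0$, then $\osc w\le C^2/(\kappa_0\kappa_1)$.
\item[(b)] All weights satisfying \eqref{W} with some constant are bounded above if and only if $\kappa_0>0$. They are all bounded away from zero if and only if $\kappa_1>0$.
\item[(c)] If $X=Y$, then $\osc w\le C^2$, and $X=L^2$ with \eqref{sharp}.
\item[(d)] If $\|f(\lambda\,\cdot)\|_X=\lambda^{-\alpha}\|f\|_X$ and $\|f(\lambda\,\cdot)\|_Y=\lambda^{-\beta}\|f\|_Y$ for all $f$ and $\lambda>0$, then $\alpha+\beta=n$ and $\osc w\le(C/\|\F\|)^2$.
\item[(e)] For $X=L^p$, $Y=L^{p'}$ and $1<p\le2$, the bound in \textup{(d)} is the best possible for every $C>\|\F\|$.
\end{enumerate}
\end{mainthm}

In (e), $\|\F\|^2=(p^{1/p}/p'^{1/p'})^n$ by Beckner's theorem \cite{Be}. The conditions in (b) can fail for r.i.\ spaces: $\kappa_0=\kappa_1=0$ for $X=L^1\cap L^\infty$ and $Y=L^1+L^\infty$.

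\subsection*{Sources of ideas}
Redistributing $|\widehat f|$ approximately by changing the phase of $f$ is the principle of optical beam shaping; see for instance \cite{GVDM}. The iteration in Section \ref{exact} is in the spirit of de Leeuw, Kahane and Katznelson \cite{LKK}. The averaging of weights in Section \ref{weights} comes from \cite{MS}. Besides textbook material we use the following two results.

\smallskip\noindent
\textbf{Kahane's theorem} \cite{Ka}. \emph{For each $\delta>0$ and every sufficiently large $L$ there are $c_0,\dots,c_{L-1}$ of modulus one with $|\sum_k c_kz^k|\le(1+\delta)\sqrt L$ whenever $|z|=1$.}

\smallskip\noindent
\textbf{Structure theorem} \cite[Theorem 9.6]{HR}. \emph{In a compactly generated locally compact abelian group $G_0$, every neighbourhood of $0$ contains a compact subgroup $N$ with $G_0/N\cong\R^i\times\mathbb T^j\times\Z^k\times F$, where $F$ is finite.}

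\section{Matching the moduli of two Fourier transforms}

In this section and the next, $G$ is non-discrete, so $\Gamma$ is non-compact. We write $\Gamma$ additively. Approximation by compactly supported functions shows that, for $v,v'\in L^2(\Gamma)$,
\begin{equation}\label{far}
\bigl\|\min(|v|,|v'(\cdot-\gamma)|)\bigr\|_2^2\le\int_\Gamma|v|\,|v'(\cdot-\gamma)|\longrightarrow0\qquad(\gamma\to\infty).
\end{equation}
For $f,g\in L^2(G)$ define
\[
\Phi(f,g)=\sup\Bigl\{\int_\Gamma|\F(af)|\,|\F(cg)| : |a|\le1,\ |c|\le1\Bigr\}.
\]

\begin{proposition}\label{match}
$\Phi(f,g)=\|f\|_2\|g\|_2$.
\end{proposition}

The next lemma is needed only for groups with an open subgroup of bounded exponent, and a reader interested in $\R^n$ may skip it. For a prime $p$ write $\Z_p=\Z/p\Z$. For a function $\psi$ on $\Z_p^d$ let $\widetilde\psi(\xi)=p^{-d}\sum_x\psi(x)e^{-2\pi ix\cdot\xi/p}$.

\begin{lemma}\label{finite}
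For each prime $p$ there are probability vectors $\omega_D$ on $\Z_p^{2D}$, $D\ge1$, with the following property. Let $m_1,\dots,m_J>0$ have sum $1$, and let $0<\delta<1$. For all large $D$ there are functions $\psi_1,\dots,\psi_J$ on $\Z_p^{2D}$ such that $|\psi_j|\le1$, the $\widetilde\psi_j$ have disjoint supports, and $\mu=\sum_jm_j|\widetilde\psi_j|^2$ satisfies $\mu\le\omega_D$ and $\sum\mu\ge(1-\delta)^2$.
\end{lemma}

\begin{proof}
On $\Z_p$ let $h(0)=e^{i\theta}$ and $h=1$ elsewhere. Then $\nu=|\widetilde h|^2$ is a probability vector, and $\nu(0)=|p-1+e^{i\theta}|^2/p^2$. Fix $\theta\in(0,\pi)$ with $\log_p\nu(0)$ irrational. All values of $\nu$ lie in $(0,1)$.

Let $\chi(y)=e^{2\pi iy^2/p}$ if $p$ is odd, and let $\chi(0)=1$, $\chi(1)=i$ if $p=2$. Then $|\chi|=1$ and $|\widetilde\chi|^2=1/p$. Define
\[
\omega_D(\xi,\eta)=p^{-D}\nu(\xi_1)\cdots\nu(\xi_D),\qquad\xi,\eta\in\Z_p^D.
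\]

Give $\Z_p^{\mathbb N}$ the product measure $P=\nu^{\otimes\mathbb N}$. For a finite word $\sigma$, let $[\sigma]$ be the cylinder of sequences beginning with $\sigma$, and put $\nu(\sigma)=P[\sigma]$. Long cylinders have uniformly small measure. So for some $r_0$ there are disjoint sets $E_j$, each a union of cylinders of length $r_0$, with $(1-\delta)m_j<P(E_j)\le m_j$.

Call a word $\sigma$ with $[\sigma]\subset E_j$ \emph{$j$-good} if, for some integer $s=s(\sigma)\ge0$,
\begin{equation}\label{good}
(1-\delta)\nu(\sigma)\le m_jp^{-s}\le\nu(\sigma).
\end{equation}
This holds when the non-negative number $\log_p(m_j/\nu(\sigma))$ lies, modulo $1$, in a fixed interval of positive length. Appending a zero to $\sigma$ increases this number by the irrational $-\log_p\nu(0)$. Hence there is $N$ such that any $\sigma$ with $[\sigma]\subset E_j$ can be made $j$-good by appending at most $N$ zeros.

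Almost every sequence has $N$ consecutive zeros after position $r_0$. So almost every point of $E_j$ has a $j$-good prefix. The shortest such prefixes give disjoint cylinders. We can therefore choose a finite set $S_j$ of $j$-good words, with disjoint cylinders, such that
\[
(1-\delta)m_j\le\sum_{\sigma\in S_j}\nu(\sigma)\le m_j.
\]
By \eqref{good}, $\sum_{\sigma\in S_j}p^{-s(\sigma)}\le1$. This is Kraft's condition, so there are words $\tau(\sigma)$ of length $s(\sigma)$, $\sigma\in S_j$, with disjoint cylinders. (Choose them greedily in order of increasing length.)

Let $D$ exceed the lengths of all the words chosen. For $\sigma\in S_j$ of length $r$, with $s=s(\sigma)$ and $\tau=\tau(\sigma)$, put
\[
\psi_\sigma(x,y)=\prod_{l\le r}e^{2\pi i\sigma_lx_l/p}\prod_{r<l\le D}h(x_l)\prod_{l\le s}\one_{\{y_l=\tau_l\}}\prod_{s<l\le D}\chi(y_l).
\]
Then $|\psi_\sigma(x,y)|=\one_{[\tau]}(y)$, and
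\[
|\widetilde\psi_\sigma(\xi,\eta)|^2=\one_{[\sigma]}(\xi)\Bigl(\prod_{r<l\le D}\nu(\xi_l)\Bigr)p^{-2s}p^{-(D-s)}
=\frac{p^{-s}}{\nu(\sigma)}\one_{[\sigma]}(\xi)\,\omega_D(\xi,\eta).
\]
Set $\psi_j=\sum_{\sigma\in S_j}\psi_\sigma$. The summands have disjoint supports, so $|\psi_j|\le1$. All the $\widetilde\psi_\sigma$, $\sigma\in\bigcup_jS_j$, have disjoint supports. Now \eqref{good} gives $\mu\le\omega_D$ and
\[
\sum\mu\ge(1-\delta)\sum_j\sum_{\sigma\in S_j}\nu(\sigma)\ge(1-\delta)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{match}]
By Plancherel's theorem, $\Phi(f,g)\le\|f\|_2\|g\|_2$ and $|\Phi(f,g)-\Phi(f',g)|\le\|f-f'\|_2\|g\|_2$. Also $\Phi$ is symmetric, positively homogeneous in each variable, and depends only on $|f|$ and $|g|$. So it suffices to prove $\Phi(f,g)\ge1$ for a dense set of pairs of non-negative unit vectors.

We may take
\begin{equation}\label{step}
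f=\sum_j\sqrt{m_j}\,\varphi(\cdot-x_j),\qquad g=\sum_j\sqrt{m_j'}\,\varphi(\cdot-x_j'),\qquad\varphi=|V|^{-1/2}\one_V.
\end{equation}
Here $0<|V|<\infty$, the sums are finite, the translates of $V$ within each sum are disjoint, and $(m_j)$, $(m'_j)$ are probability vectors with positive entries.

To see this, start with $f,g\in C_c(G)$. Their supports lie in an open compactly generated subgroup $G_0$. In the structure theorem take $N$ small, and let $V$ be the preimage of the cube $[0,1/l)^{i+j}\times\{0\}$, with $l$ a large integer. Translates of $V$ tile $G_0$, and $V$ can be made to lie in any given neighbourhood of $0$. Uniform continuity gives the approximation. If $G$ has arbitrarily small compact open subgroups, we may instead take $V$ to be one of them.

\smallskip
\emph{Case 1: the subgroup $M\Gamma$ is not relatively compact for any integer $M\ge1$.} This includes $G=\R^n$.

By density we may assume that all $m_j,m'_j$ are rational. Fix $\delta>0$. Choose an integer $L$ such that all $Lm_j$ and $Lm_j'$ are integers large enough for Kahane's theorem. Split $\{1,\dots,L\}$ into intervals $I_j$ with $Lm_j$ elements. Choose unimodular $c_k$ with $|\sum_{k\in I_j}c_kz^k|\le(1+\delta)\sqrt{Lm_j}$ for $|z|=1$.

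Pick $\gamma_l\in\Gamma$ with $L!\,\gamma_l\to\infty$. Then $k\gamma_l\to\infty$ for $1\le k\le L$. Put
\[
u_l(x)=\frac1{\sqrt L}\sum_j\sum_{k\in I_j}c_k\gamma_l(x)^k\varphi(x-x_j),\qquad
W_l=\frac1{\sqrt L}\sum_{k=1}^L|\widehat\varphi(\cdot-k\gamma_l)|.
\]
Then $|u_l|\le(1+\delta)f$. The function $\widehat u_l$ is a sum of $L$ terms whose moduli are the terms of $W_l$. Thus $|\widehat u_l|\le W_l$. By \eqref{far}, both $\|\widehat u_l\|_2$ and $\|W_l\|_2$ tend to $1$. Therefore
\[
\bigl\|W_l-|\widehat u_l|\bigr\|_2^2\le\|W_l\|_2^2-\|\widehat u_l\|_2^2\longrightarrow0.
\]
The same construction for $g$ gives $u'_l$ with $|u_l'|\le(1+\delta)g$ and $\|W_l-|\F u'_l|\|_2\to0$, for the \emph{same} $W_l$. Hence $\int|\F u_l||\F u_l'|\to1$, and $\Phi(f,g)\ge(1+\delta)^{-2}$. Let $\delta\to0$.

\smallskip
\emph{Case 2: $M\Gamma$ is relatively compact for some $M\ge1$.}

Its annihilator $G_M=\{x:Mx=0\}$ is then open. Characters separate points and take finitely many values on $G_M$, so $G_M$ is totally disconnected. By van Dantzig's theorem it has arbitrarily small compact open subgroups. So we may assume that $V$ in \eqref{step} is such a subgroup.

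Since $G$ is non-discrete, $V$ is infinite. Its dual is an infinite abelian group annihilated by $M$, and so has infinitely many elements of some prime order $p$. The dual therefore contains $\Z_p^{2D}$ for every $D$. Equivalently, there is a continuous surjective homomorphism $\Pi\colon V\to\Z_p^{2D}$.

Fix $\delta$. Apply Lemma \ref{finite} to $(m_j)$ and to $(m_j')$ with the same large $D$, obtaining $\psi_j,\mu$ and $\psi'_j,\mu'$. Define
\[
u(x)=\sqrt{m_j/|V|}\,\psi_j(\Pi(x-x_j))\quad\text{for }x\in x_j+V,
\]
and $u=0$ elsewhere. Define $u'$ from $g$ in the same way. Then $|u|\le f$ and $|u'|\le g$.

For $\zeta\in\Z_p^{2D}$ let $\Gamma_\zeta$ be the set of characters equal to $e^{2\pi i\zeta\cdot\Pi(x)/p}$ on $V$. These sets are distinct cosets of $V^\perp$, and each has measure $1/|V|$. For $\gamma\in\Gamma_\zeta$,
\[
\widehat u(\gamma)=\sum_j\sqrt{m_j|V|}\;\overline{\gamma(x_j)}\,\widetilde\psi_j(\zeta).
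\]
At most one term is non-zero, so $|\widehat u(\gamma)|^2=|V|\mu(\zeta)$. The same holds for $u'$ and $\mu'$. Since $\mu,\mu'\le\omega_D$,
\[
\Phi(f,g)\ge\sum\sqrt{\mu\mu'}\ge\sum\min(\mu,\mu')\ge\sum(\mu+\mu'-\omega_D)\ge2(1-\delta)^2-1.
\]
Let $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{exact}

We may assume that $\|f\|_2=1$, $g\ge0$ and $\|g\|_2<1$. Call $(u,v)\in L^2(G)\times L^2(\Gamma)$ a \emph{$t$-pair} if $|u|\le t|f|$ and $|v|\le|\widehat u|$. In that case $\|v\|_2\le\|u\|_2\le t$. It suffices to find a $1$-pair with $|\check v|\ge g$. We then take $a=u/f$, $b=v/\widehat u$ and $c=g/\check v$, with $0/0=0$. Below, $\sgn z=z/|z|$ and $\sgn0=0$.

\begin{lemma}\label{approx}
If $0\le h\in L^2(G)$, $\|h\|_2\le t$ and $\varepsilon>0$, there is a $t$-pair $(u,v)$ with $\||\check v|-h\|_2<\varepsilon$.
\end{lemma}

\begin{proof}
The case $h=0$ is trivial, and by homogeneity we may assume $\|h\|_2=t=1$. Proposition \ref{match} gives $u,z$ with $|u|\le|f|$, $|z|\le h$ and $\int|\widehat u||\widehat z|>1-\varepsilon^2/2$. Put $v=|\widehat u|\sgn\widehat z$. Then
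\[
\int|\check v|h\ge|\langle\check v,z\rangle|=\int|\widehat u||\widehat z|>1-\varepsilon^2/2.
\]
Since $\|\check v\|_2\le1$, expanding the square gives $\||\check v|-h\|_2^2<\varepsilon^2$.
\end{proof}

Choose $\lambda_0>\lambda_1>\cdots$ tending to $1$, and $\eta_k>0$, such that $\lambda_0\|g\|_2+\sum_{k\ge0}\eta_k\le1$. Put
\[
t_k=\lambda_0\|g\|_2+\sum_{l<k}\eta_l,\qquad\varepsilon_k=\frac{\lambda_k-\lambda_{k+1}}{2\lambda_{k+1}}\,\eta_k.
\]
We construct $t_k$-pairs $(u_k,v_k)$ such that
\begin{gather}
\|(\lambda_kg-|\check v_k|)_+\|_2\le\varepsilon_k,\label{defect}\\
\|u_{k+1}-u_k\|_2\le\eta_k,\qquad\|v_{k+1}-v_k\|_2\le2\eta_k.\label{cauchy}
\end{gather}
Lemma \ref{approx} with $h=\lambda_0g$ gives $(u_0,v_0)$.

Given $(u_k,v_k)$, let $E=\{|\check v_k|<\lambda_{k+1}g\}$ and $h=2\lambda_{k+1}g\one_E$. By \eqref{defect} we have $(\lambda_k-\lambda_{k+1})\|g\one_E\|_2\le\varepsilon_k$, that is, $\|h\|_2\le\eta_k$. Lemma \ref{approx} gives an $\eta_k$-pair $(u,v)$ for which $e=\bigl||\check v|-h\bigr|$ satisfies $\|e\|_2\le\varepsilon_{k+1}/2$. For a character $\gamma$, to be chosen, set
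\[
u_{k+1}=u_k+\gamma u,\qquad z=v_k+v(\cdot-\gamma),\qquad v_{k+1}=\min(|z|,|\widehat u_{k+1}|)\sgn z.
\]
Then $(u_{k+1},v_{k+1})$ is a $t_{k+1}$-pair.

We have $\check z=\check v_k+\gamma\check v$. On $E$,
\[
|\check z|\ge|\check v|-|\check v_k|\ge h-e-\lambda_{k+1}g=\lambda_{k+1}g-e.
\]
Off $E$ we have $|\check v|=e$, so again $|\check z|\ge|\check v_k|-e\ge\lambda_{k+1}g-e$. Hence, for every $\gamma$,
\[
\|(\lambda_{k+1}g-|\check z|)_+\|_2\le\varepsilon_{k+1}/2.
\]
Moreover,
\begin{align*}
|z-v_{k+1}|=(|z|-|\widehat u_{k+1}|)_+
&\le|\widehat u_k|+|\widehat u(\cdot-\gamma)|-|\widehat u_k+\widehat u(\cdot-\gamma)|\\
&\le2\min\bigl(|\widehat u_k|,|\widehat u(\cdot-\gamma)|\bigr).
\end{align*}
By \eqref{far} we can choose $\gamma$ so that $\|z-v_{k+1}\|_2\le\min(\eta_k,\varepsilon_{k+1}/2)$. This gives \eqref{cauchy}. By Plancherel's theorem it also gives \eqref{defect} for $k+1$.

By \eqref{cauchy} the pairs converge in $L^2$. Their limit $(u,v)$ is a $1$-pair, and \eqref{defect} gives $(g-|\check v|)_+=0$ a.e. \qed

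\begin{remark}
Theorem \ref{C} fails for equal norms. On $\R$ take $f=\one_{[0,1]}$ and $g=2^{-1/2}\one_{[0,2]}$. A factorization would give $u,z$ with $|u|=f$, $|z|=g$ and $|\widehat u|=|\widehat z|$, so $u$ and $z$ would have the same autocorrelation. By Titchmarsh's convolution theorem, the convex hull of its support would be both $[-1,1]$ and $[-2,2]$.

The theorem also fails on the discrete group $\Z$. If $f=\one_{\{0\}}$, every $g$ of the stated form has $|g(0)|+|g(1)|\le\int_0^1|1+e^{2\pi i\theta}|\,d\theta=4/\pi<\sqrt2$.
\end{remark}

\section{Proofs of Theorems \ref{B} and \ref{A}}\label{lattices}

We recall two standard facts about a function lattice $Z$ whose quasi-norm satisfies $\|f+g\|_Z\le K(\|f\|_Z+\|g\|_Z)$, with $K\ge1$.

\begin{enumerate}
\item[(F1)] If $\|g_k\|_Z\le M(2K)^{-k}$ for $k\ge0$, then $\sum g_k$ converges in $Z$, and its quasi-norm is at most $2K^2M$.
\item[(F2)] If $\|g_k\|_Z\to0$, then a subsequence tends to $0$ a.e.
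\end{enumerate}

The first follows from $\|\sum_{k=i}^jg_k\|_Z\le\sum_{k=i}^jK^{k-i+1}\|g_k\|_Z$. For the second, pass to a subsequence with $\|g_k\|_Z\le(4K)^{-k}$. The partial sums $s_j$ of $\sum2^k|g_k|$ converge in $Z$ to some $s$. For $j\ge k$ we have $(s_k-|s|)_+\le|s_j-s|$. Letting $j\to\infty$ gives $s_k\le|s|$, and so $|g_k|\le2^{-k}|s|$.

\begin{proof}[Proof of Theorem \ref{B}]
For $f\in L^2$ define
\[
N_X(f)=\inf\bigl\{\liminf_k\|f_k\|_X: f_k\to f\text{ in }L^2\bigr\}\in[0,\infty],
\]
and define $N_Y,N_Z$ in the same way. These functionals are positively homogeneous, are at most the original quasi-norms, and do not increase under multiplication by a function of modulus at most $1$. By truncation, the infimum is unchanged if we require $f_k\in L^\infty_c$. So the hypotheses and Plancherel's theorem give
\[
N_Y(\widehat f)\le AN_X(f)\quad(f\in L^2(G)),\qquad N_Z(\check v)\le BN_Y(v)\quad(v\in L^2(\Gamma)).
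\]

Let $f\in X\cap L^2$ and $g\in L^2$ be non-zero. Such an $f$ exists, since we can truncate a non-zero element of $X$. For $0<t<\|f\|_2/\|g\|_2$, Theorem \ref{C} gives $tg=c\,\F^{-1}(b\,\F(af))$, and hence $tN_Z(g)\le AB\,N_X(f)$. Therefore
\begin{equation}\label{key}
\frac{N_Z(g)}{\|g\|_2}\le AB\,\frac{\|f\|_X}{\|f\|_2}.
\end{equation}

By (F2), $N_Z(g)>0$ for $g\ne0$. Fixing $g$ in \eqref{key}, we get $\|f\|_2\le M'\|f\|_X$ on $X\cap L^2$ for some $M'$. Truncation and monotone convergence extend this to all $f\in X$. So $X\subset L^2$ continuously.

Fixing $f$ instead, we get $M$ with $N_Z(g)\le\frac M2\|g\|_2$ for all $g\in L^2$. Let $\|g\|_2=1$. Applying this bound to successive remainders, we can choose $g_0,g_1,\dots\in Z\cap L^2$ with
\[
\|g_k\|_Z\le M(2K)^{-k},\qquad\|g-g_0-\dots-g_k\|_2\le(2K)^{-k-1}.
\]
By (F1), $\sum g_k$ converges in $Z$, and by (F2) its sum is $g$. Thus $\|g\|_Z\le2K^2M$, and $L^2\subset Z$ continuously.

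Finally, let $Z$ be regular. If $\|\cdot\|_Z^r$ is subadditive, the inclusion just proved makes $\|\cdot\|_Z$ continuous on $L^2$. If $Z$ has the Fatou property, passing to a.e.\ convergent subsequences shows that $\|\cdot\|_Z$ is lower semicontinuous on $L^2$. In both cases $N_Z=\|\cdot\|_Z$ on $L^2$, and \eqref{key} is the asserted bound.
\end{proof}

We prove Theorem \ref{A} in a more general form. Its optimality assertion is proved at the end of Section \ref{weights}.

\begin{proposition}\label{selfdual}
Let $G$ be infinite, and let $\iota\colon G\to\Gamma$ be a topological isomorphism. Let $Tf=c_0\,\widehat f\circ\iota$, with $c_0>0$ chosen to make $T$ unitary on $L^2(G)$. Suppose that $X\ne\{0\}$ is a function lattice on $G$ and that $\|Tf\|_X\le C\|f\|_X$ for $f\in X\cap L^\infty_c$. Then $X=L^2(G)$ with equivalent quasi-norms, and \eqref{sharp} holds if $X$ is regular.
\end{proposition}

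\begin{proof}
The group $G$ is non-discrete, since otherwise it would be both discrete and compact. Let $Jv=c_0\,v\circ\iota$, so that $T=J\F$. By Pontryagin duality, the formula
\[
\gamma(\beta x)=\overline{(\iota x)(\iota^{-1}\gamma)}\qquad(x\in G,\ \gamma\in\Gamma)
\]
defines a topological automorphism $\beta$ of $G$. A change of variables gives $TJv=U\check v$, where $Ug=c_1\,g\circ\beta$ for a constant $c_1>0$. The operator $U=TJ\F$ is unitary on $L^2(G)$. (For the usual transform on $\R^n$, $J$ is the identity and $Ug(x)=g(-x)$.)

Define function lattices $Y$ and $Z$ by $\|v\|_Y=\|Jv\|_X$ and $\|g\|_Z=\|Ug\|_X$. For bounded compactly supported $f$ and $v$,
\[
\|\widehat f\|_Y=\|Tf\|_X\le C\|f\|_X,\qquad\|\check v\|_Z=\|TJv\|_X\le C\|v\|_Y.
\]
Theorem \ref{B} gives $X\subset L^2\subset Z$. Since $U$ is unitary, $L^2\subset X$ with the same inclusion norm as $L^2\subset Z$. If $X$ is regular, so is $Z$. Then \eqref{sharp} holds, with $1/m$ equal to the norm of the inclusion $X\subset L^2$.
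\end{proof}

For the Schr\"odinger propagator on $\R^n$ with $t\ne0$, take $\iota(x)=x/(4\pi t)$. Expanding the square in the kernel $(4\pi it)^{-n/2}e^{i|x-y|^2/(4t)}$, as in \cite{BC}, gives
\[
|e^{it\Delta}f|=\bigl|T\bigl(e^{i|\cdot|^2/(4t)}f\bigr)\bigr|.
\]
So $e^{it\Delta}$ and $T$ have the same bound on any function lattice, and Proposition \ref{selfdual} applies to $e^{it\Delta}$ with the same constant. In particular it covers inequalities with the same weight on both sides, whereas \cite[Corollary 3.1]{MS} requires a dilated weight on one side.

\section{Proof of Theorem \ref{D}}\label{weights}

For measurable $a,b\colon\R^n\to[0,\infty)$ put
\[
[a,b]=\sup\{\|a\,\F(bf)\|_Y:\|f\|_X\le1,\ bf\in L^1\}.
\]
Then \eqref{W} says that $[w,1/w]\le C$. The bracket is non-decreasing and positively homogeneous in each argument. It is unchanged if either argument is translated, because $\F$ exchanges translations and modulations, and both are isometries of $X$ and of $Y$.

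By the Lorentz--Luxemburg theorem \cite[\S71]{Za}, the Fatou property implies $\|v\|_Y=\sup\{\int|vg|:\|g\|_{Y'}\le1\}$, where $Y'$ is the associate space. Truncating $g$ and then $f$, we obtain for bounded $a,b$
\begin{equation}\label{bil}
[a,b]=\sup_{f,g}\Bigl|\iint a(\xi)b(x)e^{-2\pi ix\cdot\xi}f(x)g(\xi)\,dx\,d\xi\Bigr|,
\end{equation}
where $f,g\in L^\infty_c$ lie in the unit balls of $X$ and $Y'$ respectively. In particular $\kappa(\rho,\sigma)=[\one_{Q_\rho},\one_{Q_\sigma}]$ is positive and non-decreasing in each variable, and its value at $\rho=\infty$ or $\sigma=\infty$ is the corresponding limit.

\smallskip
\emph{An averaged inequality.} Let $a\le w$ and $b\le1/w$ be bounded and non-negative. Fix $x,y\in\R^n$ and finite $R,S,\rho,\sigma>0$. Put
\[
\bar a=\frac1{(R+\rho)^n}\int_{x+Q_{R+\rho}}a(\cdot+z)\,dz,\qquad
\bar b=\frac1{(S+\sigma)^n}\int_{y+Q_{S+\sigma}}b(\cdot+z)\,dz.
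\]
By \eqref{bil}, Fubini's theorem and translation invariance, $[\bar a,\bar b]\le[a,b]\le C$. On $Q_\rho$ we have $\bar a\ge(R+\rho)^{-n}\int_{x+Q_R}a$, and the analogous bound holds for $\bar b$ on $Q_\sigma$. Letting $a\uparrow w$ and $b\uparrow1/w$, we obtain
\begin{equation}\label{avg}
\kappa(\rho,\sigma)\cdot\frac1{(R+\rho)^n}\int_{x+Q_R}w\cdot\frac1{(S+\sigma)^n}\int_{y+Q_S}\frac1w\le C.
\end{equation}
In particular $w$ and $1/w$ are locally integrable, and
\[
s=\limsup_{R\to\infty}R^{-n}\int_{Q_R}w,\qquad s'=\limsup_{R\to\infty}R^{-n}\int_{Q_R}\frac1w
\]
are finite.

\smallskip
(a) By the Cauchy--Schwarz inequality, $\int_{Q_R}w\int_{Q_R}w^{-1}\ge R^{2n}$. Hence $ss'\ge1$. Taking $x=y=0$ and $R=S\to\infty$ in \eqref{avg} gives $\kappa(\rho,\sigma)\le C$. So $\|\F\|\le C$.

Next take $y=0$ and let $x$ be a Lebesgue point of $w$. In \eqref{avg} take the upper limit as $S\to\infty$. Then let $\sigma\to\infty$, $\rho\to0$ and $R\to0$, in that order. This argument and the symmetric one give
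\begin{equation}\label{pt}
\kappa_0s'\,w(x)\le C,\qquad\kappa_1s/w(y)\le C\qquad\text{for a.e. }x,y.
\end{equation}
Multiplying these and using $ss'\ge1$ proves (a).

\smallskip
(b) Since $s,s'>0$, both ``if'' statements follow from \eqref{pt}.

Suppose $\kappa_0=0$. Choose $\rho_j\to0$ with $\kappa(\rho_j,\infty)\le2^{-j}$ for $j\ge1$. The weight $w=1+\sum_j\one_{Q_{\rho_j}}$ is finite a.e.\ and not essentially bounded. For integrable $f$, the triangle inequality and the Fatou property give
\[
\|w\widehat f\|_Y\le(\|\F\|+1)\|f\|_X\le(\|\F\|+1)\|wf\|_X.
\]

Suppose $\kappa_1=0$. Choose $\sigma_j\to0$ with $\kappa(\infty,\sigma_j)\le2^{-j}$, and let $1/w=1+\sum_j\one_{Q_{\sigma_j}}$. For integrable $f$, the series $f=wf+\sum_j\one_{Q_{\sigma_j}}wf$ converges in $L^1$. Hence
\[
\|w\widehat f\|_Y\le\|\widehat f\|_Y\le(\|\F\|+1)\|wf\|_X,
\]
although $\operatorname{ess\,inf}w=0$.

\smallskip
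(c) By (a), Theorem \ref{A} applies to $X$ with constant $C$. It also applies to the lattice with norm $\|wf\|_X$. Suppose that $\{w>t\}$ and $\{w<t'\}$ have positive measure. By Fubini's theorem there are a bounded set $V\subset\{w>t\}$ of positive measure and a point $z$ with $z+V\subset\{w<t'\}$. Since $\one_V$ and $\one_{z+V}$ have the same $L^2$ norm, \eqref{sharp} for the weighted norm gives
\[
t\|\one_V\|_X\le\|w\one_V\|_X\le C^2\|w\one_{z+V}\|_X\le C^2t'\|\one_V\|_X.
\]
Thus $\osc w\le C^2$.

\smallskip
(d) Replacing $f$ by $f(\lambda\,\cdot)$ gives $\kappa(\lambda\rho,\sigma/\lambda)=\lambda^{\alpha+\beta-n}\kappa(\rho,\sigma)$. Since $0<\kappa(\infty,\infty)<\infty$, we have $\alpha+\beta=n$. So $\kappa(\rho,\infty)$ and $\kappa(\infty,\sigma)$ are constant, and $\kappa_0=\kappa_1=\|\F\|$. Now apply (a).

\smallskip
(e) Let $1<t<C/\|\F\|$ and $\rho>0$. Let $P$ and $P'$ be the indicators of two disjoint translates of $Q_\rho$. Put $w=t$ on the first, $w=1/t$ on the second, and $w=1$ elsewhere, so that $\osc w=t^2$. Then
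\[
w\le a:=1+(t-1)P,\qquad1/w\le b:=1+(t-1)P'.
\]
Checking the four possible values of $(P(\xi),P'(x))$ gives
\[
a(\xi)b(x)=\frac{t+1}2-\frac{t-1}2\bigl(1-2P(\xi)\bigr)\bigl(1-2P'(x)\bigr)+(t^2-1)P(\xi)P'(x).
\]
The functions $1-2P$ and $1-2P'$ are unimodular, so \eqref{bil} yields
\[
[w,1/w]\le[a,b]\le t\|\F\|+(t^2-1)\kappa(\rho,\rho).
\]
By H\"older's inequality, $\kappa(\rho,\rho)\le\rho^{2n/p'}$. This tends to $0$ with $\rho$, because $p>1$. So $w$ satisfies \eqref{W} when $\rho$ is small. Since $t^2$ can be arbitrarily close to $(C/\|\F\|)^2$, this proves (e). \qed

\smallskip
Finally take $p=2$ in (e), so that $\|\F\|=1$. For each $t\in(1,C)$ we obtain a lattice norm $\|wf\|_2$ that satisfies the hypothesis of Theorem \ref{A} with constant $C$. Its optimal constants of equivalence with $\|f\|_2$ are $1/t$ and $t$. Hence the factor $C^2$ in \eqref{sharp} cannot be lowered, which completes the proof of Theorem \ref{A}.

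\end{document}
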